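# The completeness threshold for complex homogeneous Schrödinger operators, and two problems of Almog

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when the eigenfunctions of $-\Delta+e^{i\theta}|x|^\alpha$ are complete, for all $\alpha>0$, all $|\theta|<\pi$ and all dimensions. They are always complete when $|\theta|\le\pi/2$, which solves a problem of Almog. For every $\alpha<2$ they become incomplete at a critical angle in $(\pi/2,\pi)$. We also solve a second problem of Almog: the magnetic Schrödinger operator of Almog, Helffer and Pan on the half-plane has infinitely many eigenvalues for every nonzero coupling.

## 1. Introduction

Bellis [Be] proves resolvent bounds for magnetic Schrödinger operators with $\operatorname{Re}V\ge0$ in a parabolic neighbourhood of the imaginary axis. Further inside the numerical range, the resolvent typically grows exponentially. This growth obstructs two basic questions [AH]: are there eigenvalues, and do the eigenfunctions span a dense subspace? Almog [A] posed a model problem for each.

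**Problem 1.** Are the eigenfunctions of $-d^2/dx^2+i|x|^\alpha$ complete for $0<\alpha\le2/3$, on the line or on the half-line with the Dirichlet condition?

**Problem 2.** Does the Dirichlet realization of
$$\mathcal A_\gamma=-\partial_x^2-(\partial_y-ix^2/2)^2+i\gamma y\quad\text{on }\{y>0\}$$
have nonempty spectrum for every real $\gamma\neq0$?

### Previous results

For $-d^2/dx^2+e^{i\theta}x^\alpha$ with $0<\theta<\pi$, completeness was known in the following cases.

- For $\theta<2\pi\alpha/(\alpha+2)$, by the Keldysh–Lidskii theorem ([DS, XI.9.31], [SS]).
- For $\alpha=1$ and $\theta<5\pi/6$, by Savchuk and Shkalikov [SS].
- For $\alpha<2$ and $\theta<\theta_0(\alpha)$, by Tumanov [T1, T2], where $2\pi\alpha/(\alpha+2)<\theta_0(\alpha)<\min(\pi,\pi\alpha)$.

Tumanov's theorem settles Problem 1 for $\alpha$ near $2/3$, but does not reach any $\alpha\le1/2$. To my knowledge, no operator in this family was known to have incomplete eigenfunctions.

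Problem 2 comes from superconductivity. Almog, Helffer and Pan [AHP] settled it for small and for large $|\gamma|$. On the whole plane the spectrum is empty (see [AH]).

### New results

For $\operatorname{Im}q\ge0$, let $I$ be the normalized incomplete beta function
$$I(q)=\frac1B\int_0^q t^{1/\alpha-1}(1-t)^{-1/2}\,dt,\qquad B=\int_0^1t^{1/\alpha-1}(1-t)^{-1/2}\,dt .$$
Let $\Gamma_\theta$ be the circular arc from $0$ to $1$ given by
$$q(\phi)=e^{i(\theta-\phi)}\frac{\sin\phi}{\sin\theta},\qquad 0\le\phi\le\theta .$$

**Theorem 1.** *Let $\alpha>0$ and $0<\theta<\pi$. Consider $-\Delta+e^{\pm i\theta}|x|^\alpha$ on $\mathbb R^n$, $n\ge1$, or on the half-line with the Dirichlet or Neumann condition. Its eigenfunctions are complete in $L^2$ if and only if $\cos(\pi I)$ is injective on $\Gamma_\theta$. Otherwise their closed span has infinite codimension.*

**Theorem 2.** *For $0<\alpha<2$ there is $\theta_*(\alpha)\in(\pi/2,\pi)$ such that these eigenfunctions are complete if and only if $\theta<\theta_*(\alpha)$. In particular, the answer to Problem 1 is yes for every $\alpha$. Moreover,*
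$$\lim_{\alpha\to0}\theta_*(\alpha)=\frac\pi2,\qquad \theta_*(1)=\pi-\arctan\sqrt{3/125}\approx171.2^\circ .$$

So $\operatorname{Re}c\ge0$ is exactly the condition under which the potential $c|x|^\alpha$, $c\notin(-\infty,0]$, gives completeness for all $\alpha$.

**Theorem 3.** *For every $\gamma>0$ the eigenvalues $\lambda_j$ of $\mathcal A_\gamma$, counted with algebraic multiplicity, satisfy*
$$\sum_je^{-t\lambda_j}\sim\frac{\pi}{8i\gamma t^3}$$
*as $t\to0$ along any ray with $-\pi/2<\arg t<0$. The number of eigenvalues with $|\lambda_j|\le r$ is comparable to $r^3$ for large $r$.*

Since $\mathcal A_{-\gamma}=\mathcal A_\gamma^*$, this solves Problem 2. All operators are defined by their sectorial forms.

### Method

A function annihilating all eigenfunctions gives an entire function of the spectral parameter. The papers [SS, T1, T2] apply the Phragmén–Lindelöf principle to that function. The exponent $H-2K$ and the vertical path in Section 2 come from their work.

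Our new step is to introduce a corrected function whose growth indicator stays trigonometrically convex at negative values, down to an explicit obstacle. The indicator is then trapped between two obstacles. Section 3 decides when a sinusoid fits between them. If none fits, completeness follows (Section 4). If one fits, a contour integral produces an annihilating function (Section 5).

## 2. Estimates for the differential equation

### 2.1. Reduction

By conjugation it suffices to take $c=e^{i\theta}$. By parity or spherical harmonics it suffices to treat
$$L=T_\nu+cx^\alpha\ \text{ in }L^2(0,\infty),\qquad T_\nu=-\frac{d^2}{dx^2}+\frac b{x^2},\quad b=\nu^2-\tfrac14 .$$
Here either $\nu\ge0$ and $T_\nu$ is the Friedrichs extension, or $\nu=-1/2$ and $T_\nu$ is the Neumann operator.

The numerical range of $L$ lies in $\Sigma=\{re^{i\phi}:r>0,\ 0\le\phi\le\theta\}$, and $L^*$ is the complex conjugate of $L$. Put
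$$\rho=\frac12+\frac1\alpha,\qquad\beta=\frac\theta{\alpha+2}.$$
We have $\operatorname{Re}(e^{-i\theta/2}L)=\cos(\theta/2)(T_\nu+x^\alpha)$, whose eigenvalues grow like $j^{1/\rho}$. So $L^{-1}$ lies in every Schatten class of exponent greater than $\rho$.

If $\alpha\ge2$, the Keldysh–Lidskii theorem gives completeness. In this case the Schwarz–Christoffel map $I$ is injective with values in $\{0\le\operatorname{Re}\zeta\le1,\ \operatorname{Im}\zeta\ge0\}$, where $\cos\pi\zeta$ is injective. So Theorem 1 holds. **From now on $\alpha<2$.**

For $\lambda=re^{i\phi}\in\Sigma$ write
$$\mu=e^{-2i\beta}\lambda,\qquad\sigma=\rho(\phi-2\beta)\in[\sigma_0,\sigma_1]:=[-\theta/\alpha,\ \theta/2],$$
so that $\mu^\rho=r^\rho e^{i\sigma}$. We also write $\operatorname{Wr}(y,z)=yz'-y'z$ and $[y]=|y|+|y'|$.

The equation
$$y''+(\lambda-cx^\alpha-bx^{-2})y=0\tag{1}$$
has the regular solution
$$s(x,\lambda)=x^{\nu+1/2}\,\Xi(\lambda x^2,cx^{\alpha+2}).$$
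Substituting a power series shows that $\Xi$ is entire with real coefficients, that $\Xi(0,0)=1$, and that $|\Xi(z_1,z_2)|\le\cosh\sqrt{|z_1|+|z_2|}$. Every $u$ in the domain of $L$ satisfies $\operatorname{Wr}(s,u)(0+)=0$ and $u'\in L^2(1,\infty)$.

### 2.2. The phase and the recessive solutions

For $\lambda\in\Sigma$ and $0\le\arg x\le\pi/2$, the number $\lambda-cx^\alpha$ lies in the half-plane $\theta-\pi\le\arg\le\theta$. Using the principal root, put
$$p=\sqrt{\lambda-cx^\alpha},\qquad S(x)=S(x,\lambda)=\int_0^xp,\qquad x_0=x_0(\lambda)=\Big(\frac{\operatorname{Im}\lambda}{\sin\theta}\Big)^{1/\alpha}.$$
On the positive axis, $\operatorname{Im}S$ increases up to $x_0$ and then decreases. Let $\kappa=\int_0^1\sqrt{1-t^\alpha}\,dt=B/(\alpha+2)$. Define
$$H(\lambda)=\operatorname{Im}S(x_0)=\kappa r^\rho h(\sigma),\qquad K(\lambda)=\kappa r^\rho k(\sigma),\qquad k(\sigma)=\sin\max(\sigma,0).$$
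The first formula defines $h$, by homogeneity.

Continue $p$ and $S$ analytically along large circles. For bounded $\arg x$,
$$\xi:=iS=\xi_0+O(r^{1/2}|x|),\qquad\xi_0=\tfrac2{\alpha+2}c^{1/2}x^{1+\alpha/2}.\tag{2}$$
Put $X=C_0(1+r)^{1/\alpha}$, with $C_0$ large; in particular $X>2x_0$. For $|x|\ge X/2$, $\xi$ is a conformal coordinate. In it, $U=p^{1/2}y$ satisfies $U_{\xi\xi}=(1+O(\xi^{-2}))U$, uniformly in $\lambda$.

The Liouville–Green construction along horizontal $\xi$-rays [O, Ch. 6, §11] now gives solutions of (1) such that, for $|x|\ge X$,
$$\begin{aligned}Y_0&=p^{-1/2}e^{-iS}(1+O(\xi^{-1})),&Y_0'&=-ipY_0(1+O(\xi^{-1}))&&\text{if }|\arg\xi_0|\le\pi/2,\\ Y_1&=p^{-1/2}e^{iS}(1+O(\xi^{-1})),&Y_1'&=ipY_1(1+O(\xi^{-1}))&&\text{if }|\arg\xi_0-\pi|\le\pi/2.\end{aligned}\tag{3}$$
They are continuous in $\lambda\in\Sigma$ and holomorphic in its interior. Evaluation on the common boundary ray gives $\operatorname{Wr}(Y_0,Y_1)=2i$. The interior of the first sector contains $-\beta\le\arg x\le0$, and the interior of the second contains $\arg x=\pi/2$. Put
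$$D(\lambda)=\operatorname{Wr}(Y_0,s).$$

An eigenfunction $\psi_j=s(\cdot,\lambda_j)$ is a multiple of $Y_0$. Hence $\psi_j(e^{-i\beta}z)$ is an eigenfunction of the self-adjoint operator $T_\nu+z^\alpha$, and so is a multiple of a real function. Rotating the contour gives
$$\int_0^\infty\psi_j^2\,dx\ne0.\tag{4}$$
Thus the eigenvalues are algebraically simple, with Riesz projections $f\mapsto\psi_j\int f\psi_j/\int\psi_j^2$.

### 2.3. Bounds up to polynomial factors

Fix $\delta>0$ and assume $\delta\le\phi\le\theta$. The notation $A\lesssim A'$ means $A\le Cr^CA'$ for large $r$, uniformly in $\phi$ and $x$.

Let $x_-=\varepsilon r^{-1/2}$, with $\varepsilon$ small and fixed. By the power series, $1\lesssim|s|\le[s]\lesssim1$ when $|x|=x_-$, and $\int_0^{x_-}|s|^2\lesssim1$.

**Lemma 4.** *Fix $A$. If the segment $[x_1,x_2]$ lies in $\{-\beta\le\arg x\le\pi/2,\ x_-\le|x|\le Ar^{1/\alpha}\}$, then every solution of (1) satisfies*
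$$[y](x_2)\lesssim[y](x_1)\exp\int_{[x_1,x_2]}|\operatorname{Im}(p\,dx)| .$$

*Proof.* Let $x_t=(\lambda/c)^{1/\alpha}$. In this region $cx^\alpha/\lambda$ is bounded, and its argument stays in a compact subset of $(-2\pi,2\pi)$. Hence
$$C^{-1}r|1-x/x_t|\le|p|^2\le Cr,\qquad|p'/p|\le C|x|^{-1}+C|x-x_t|^{-1}.$$
Across the part of the segment where $|x-x_t|\le r^{-1/2}$, the quantity $|y'|+r^{1/2}|y|$ changes by a bounded factor.

Elsewhere use $a_\pm=y'\pm ipy$. These satisfy
$$a_\pm'=\pm ipa_\pm+(bx^{-2}\pm ip')y,\qquad|py|\le\max|a_\pm|.$$
On this part $\max|a_\pm|$ and $[y]$ are comparable up to powers of $r$, and
$$\int\frac{|p'|+|x|^{-2}}{|p|}\,|dx|=O(\log r).$$
Gronwall's inequality finishes the proof. ∎

**Lemma 5.** *Let $Q(z)=\lambda'-c'z^\alpha$ with $|\lambda'|=r$ and $|c'|=1$, and let $y=z^{\nu+1/2}\Xi(\lambda'z^2,c'z^{\alpha+2})$. Suppose that $\operatorname{Im}Q>0$ and $\operatorname{Re}\sqrt Q\ge\delta'r^{1/2}$ on $(0,Z)$, where $Z\le X$ and $\delta'>0$ is fixed. Then $a=y'-i\sqrt Q\,y$ satisfies*
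$$|a|\ge\delta'r^{1/2}|y|>0,\qquad|a(z)|\gtrsim\exp\int_0^z\operatorname{Im}\sqrt Q\qquad(x_-\le z\le Z).$$

*Proof.* We have $\operatorname{Im}(y'\bar y)(z)=-\int_0^z\operatorname{Im}Q\,|y|^2<0$. So $y\ne0$ and $\operatorname{Im}(a/y)\le-\operatorname{Re}\sqrt Q$, which proves the first claim. Next,
$$a'/a=-i\sqrt Q+\big(bz^{-2}-i(\sqrt Q)'\big)y/a .$$
By the first claim, the last term has bounded $L^1$ norm on $[x_-,Z]$. Integrate from $x_-$. ∎

**Proposition 6.**

1. *$[s](x)\lesssim e^{\operatorname{Im}S(x)}$ for $x_-\le x\le x_0$.*
2. *$[Y_0](x)\lesssim x^Ce^{\operatorname{Im}S(x)}$ for $x\ge x_0$, and $\|Y_0\|_{L^2(x_0,\infty)}\lesssim e^H$.*
3. *$[Y_1](x_0)\lesssim e^{-H}$. Consequently $|\operatorname{Wr}(s,Y_1)|\lesssim1$.*
4. *$|D|\lesssim e^{2K}$. If $|\phi-2\beta|\ge\delta$, then also $|D|\gtrsim e^{2K}$.*

*Proof.* Parts 1 and 2 follow from (3) and Lemma 4, starting at $x_-$ and at $X$ respectively.

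For part 3, start from (3) at $x_0+iAr^{1/\alpha}$, with $A$ large, and move vertically down to $x_0$. Since $\partial_t\operatorname{Im}S(x_0+it)=\operatorname{Re}p\ge0$, Lemma 4 gives the bound $e^{-\operatorname{Im}S(x_0)}$.

For part 4, put $x=e^{-i\beta}z$. Equation (1) becomes $y_{zz}+(\mu-z^\alpha-bz^{-2})y=0$. Let $J(\mu)=\int_0^X\sqrt{z^\alpha-\mu}\,dz$. We claim that
$$\operatorname{Im}S(e^{-i\beta}X)+\operatorname{Re}J(\mu)=2K.\tag{5}$$
Hold $X$ fixed. If $\phi<2\beta$, then $p$ has no zero in $-\beta\le\arg x\le0$, so $iS(e^{-i\beta}X)=J(\mu)$. Across $\mu>0$ the function $S$ is holomorphic, whereas
$$J(\mu+i0)-J(\mu-i0)=-2i\kappa\mu^\rho .$$
Thus $J-iS=-2i\kappa\mu^\rho$ for $\phi>2\beta$. Taking real parts proves (5).

Now evaluate $D$ at $z=X$. Lemma 4 gives $[s]\lesssim e^{\operatorname{Re}J}$ there, so (3) and (5) give the upper bound.

If $\phi\ge2\beta+\delta$, Lemma 5 applies with $Q=\mu-z^\alpha$ and $Z=X$. By (3), $\partial_zY_0/Y_0=i\sqrt Q(1+o(1))$ at $z=X$. Therefore
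$$|D|=|Y_0|\,|a|\,(1+o(1))\gtrsim e^{2K}.$$
If $\phi\le2\beta-\delta$, apply Lemma 5 to the complex conjugate equation. ∎

## 3. The geometric criterion

Differentiating $xp$ and integrating back gives
$$S(x)-\frac{2xp}{\alpha+2}=\frac\alpha{\alpha+2}\int_0^x\frac\lambda p=\kappa\mu^\rho I(cx^\alpha/\lambda).\tag{6}$$
At $x=x_0$ the number $xp$ is real and $cx^\alpha/\lambda=q(\phi)$. So, with $\zeta(\sigma)=I(q(\phi))$, we have $h=\operatorname{Im}(e^{i\sigma}\zeta)$.

From $1-q=e^{-i\phi}\sin(\theta-\phi)/\sin\theta$ and $dq/d\phi=e^{i(\theta-2\phi)}/\sin\theta$ we get
$$\zeta'(\sigma)=m(\sigma)e^{-i\sigma},\qquad m=\frac{(\sin\phi)^{1/\alpha-1}}{\rho B(\sin\theta)^{1/\alpha-1/2}\sqrt{\sin(\theta-\phi)}}>0.\tag{7}$$
It follows that $e^{i\sigma}\zeta=h'+ih$. In particular,
$$h(\sigma_0)=h'(\sigma_0)=0,\qquad h(\sigma_1)=\sin\sigma_1 .$$
On $(0,x_0)$ we have $0<\arg p\le\phi/2$. So (6) shows that, for $\phi>0$, $\zeta\neq0$ and
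$$\phi/2\le\arg(h'+ih)<\phi.\tag{8}$$

Write $\zeta=|\zeta|e^{i\vartheta}$ with $0<\sigma+\vartheta<\pi$. By (7),
$$\vartheta'=-mh/|\zeta|^2<0,\qquad(|\zeta|^2)'=2mh'.\tag{9}$$
As $\sigma$ increases, $\vartheta$ decreases from $\theta/\alpha$ to $0$. Thus $I(\Gamma_\theta)$ is a spiral
$$\zeta=R(\vartheta)e^{i\vartheta},\qquad R(0)=1,\qquad R>0\text{ on }[0,\theta/\alpha).$$
Put $R=0$ on $[\theta/\alpha,\infty)$. For $\vartheta<\theta/\alpha$, let $\tau(\vartheta)\in(-\vartheta,\pi-\vartheta)$ be the value of $\sigma$ at angle $\vartheta$.

In the next lemma, intervals are intersected with $[\sigma_0,\sigma_1]$.

**Lemma 7.** *Let $\ell(\sigma)=M\sin(\sigma+\vartheta)$, where $M\ge0$ and $0\le\vartheta<\theta/\alpha+\pi$.*

*(a) If $M\le R(\vartheta)$, then $\ell\le h$ on $[-\vartheta-\pi,\,2\pi-\vartheta]$.*

*(b) If $\ell\le h$ on $(-\vartheta,\pi-\vartheta)$, then $M\le R(\vartheta)$.*

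*Proof.* Suppose $\vartheta<\theta/\alpha$. On $(-\vartheta,\pi-\vartheta)$,
$$h(\sigma)-R(\vartheta)\sin(\sigma+\vartheta)=\int_{\tau(\vartheta)}^\sigma m(t)\sin(\sigma-t)\,dt\ge0,$$
with equality at $\tau(\vartheta)$. On the two adjacent intervals, $\ell\le0\le h$. This gives (a) and (b).

If $\vartheta\ge\theta/\alpha$, then (a) is trivial, and (b) follows from $h=o(\sigma-\sigma_0)$. ∎

Taking $M=1$ and $\vartheta=0$ gives $\sin\sigma\le h$ on $[0,\sigma_1]$. The lemma also shows that the compact set
$$\mathcal C=\{Me^{i\vartheta}:0\le\vartheta\le\pi,\ 0\le M\le R(\vartheta)\}$$
is convex. Indeed, it is defined by the inequalities $\operatorname{Im}P\ge0$ and $\operatorname{Im}(e^{i\sigma}P)\le h(\sigma)$ for $\max(\sigma_0,-\pi)\le\sigma\le\sigma_1$.

Consider two conditions.

- **(I)** $R(\vartheta+\pi)\ge R(\vartheta)$ for some $\vartheta\in[0,\theta/\alpha)$.
- **(II)** $\mathcal C$ contains two points $P$ and $P+2$.

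**Proposition 8.** *The following are equivalent.*

*(i) $\cos(\pi I)$ is not injective on $\Gamma_\theta$.*

*(ii) (I) or (II) holds.*

*(iii) There are $\ell=M\sin(\sigma+\vartheta)$, with $M>0$ and $\vartheta\le\theta/\alpha$, and a point $\sigma_+\le\sigma_1$, such that*
$$\pi<\sigma_++\vartheta<2\pi,\qquad\ell(\sigma_+)\le-h(\sigma_+),\qquad\ell\le h-2k\ \text{ on }[-\vartheta,\sigma_+].$$

*(iv) There are $\ell$ and $\sigma_+$ as in (iii), and also $\sigma_->\sigma_0$, such that*
$$-\pi<\sigma_-+\vartheta<0,\qquad\ell(\sigma_-)\le-h(\sigma_-),\qquad\ell\le h-2k\ \text{ on }[\sigma_-,\sigma_+].$$

*Proof.* **(i)⇒(ii).** Suppose (I) fails. For $j\pi\le\vartheta<(j+1)\pi$, multiply the point of the spiral at angle $\vartheta$ by $(-1)^j$. This preserves $\cos\pi\zeta$.

Because (I) fails, the resulting points are distinct and belong to $\mathcal C$. Each lies in $[0,1]$ or in the open upper half-plane. Two such points with the same value of $\cos\pi\zeta$ differ by a nonzero even integer. Convexity then gives (II).

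**(ii)⇒(i) and (iv).** Suppose first that (I) holds. Let $\vartheta_0$ be the largest angle satisfying it. By continuity,
$$M:=R(\vartheta_0)=R(\vartheta_0+\pi)>0.$$
So the spiral contains two opposite points, which gives (i).

Take $\vartheta=\vartheta_0+\pi$ and $\sigma_+=\tau(\vartheta_0)$. Then $\ell(\sigma_+)=-h(\sigma_+)$, and $\ell\le h$ on $[-\vartheta,\sigma_+]$ by Lemma 7(a). If $\sigma_+>0$, then $\vartheta_0<\pi$, and the sinusoid $\ell+\sin\sigma$ is nonpositive at $0$ and at $\sigma_+<\pi$. It is therefore nonpositive between them. So $\ell+2\sin\sigma\le\sin\sigma\le h$ there. This proves (iii).

Suppose next that (II) holds and (I) fails. The real section of $\mathcal C$ has length $1+R(\pi)<2$. By convexity, some horizontal section at positive height has length exactly $2$. Its endpoints $P=Me^{i\vartheta}$ and $P+2$ lie on the spiral, which gives (i).

Lemma 7(a), applied to both points, gives $\ell\le h$ on $[-\vartheta,0]$ and $\ell+2\sin\sigma\le h$ on $[0,\sigma_1]$. Since $h(\sigma_1)=\sin\sigma_1$, condition (iii) holds with $\sigma_+=\sigma_1$.

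In both cases $M=R(\vartheta)>R(\vartheta+\pi)$. Lemma 7(b), with angle $\vartheta+\pi$, gives $\sigma_-\in(-\vartheta-\pi,-\vartheta)$ with $-\ell(\sigma_-)>h(\sigma_-)$. By continuity we may take $\sigma_->\sigma_0$. On $[\sigma_-,-\vartheta]$ we have $\ell\le0=k$. This proves (iv).

**(iv)⇒(iii)** is immediate.

**(iii)⇒(ii).** Lemma 7(b) gives $M\le R(\vartheta)$. If $\vartheta\ge\pi$, Lemma 7(a) gives
$$M\sin(\sigma_++\vartheta-\pi)\ge h(\sigma_+)\ge R(\vartheta-\pi)\sin(\sigma_++\vartheta-\pi).$$
Hence $R(\vartheta)\ge R(\vartheta-\pi)$, which is (I).

Otherwise $0<\vartheta<\pi$ and $\sigma_+>0$. Then $P=Me^{i\vartheta}\in\mathcal C$, and $P+2$ has argument $\vartheta'\in(0,\vartheta)$. By hypothesis, $\ell+2\sin\sigma\le h$ on $[-\vartheta',\sigma_+]$.

The sinusoid $\ell+\sin\sigma$ is positive at $0$ and nonpositive at $\sigma_+$. It therefore stays nonpositive on $[\sigma_+,\sigma_1]$, so $\ell+2\sin\sigma\le h$ there too. Lemma 7(b) gives $P+2\in\mathcal C$, which is (II). ∎

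## 4. Completeness

Assume that $\cos(\pi I)$ is injective on $\Gamma_\theta$. Let $f\in L^2$ satisfy $\int f\psi_j=0$ for all $j$. We show that $f=0$.

By the formula for the Riesz projections, $u(\cdot,\lambda)=(L-\lambda)^{-1}f$ is entire. Since $L^{-1}$ lies in a Schatten class, $u$ is a quotient of entire functions of finite order [DS, XI.9], and so has finite order. By the differential equation, the same holds for $u(x,\cdot)$ and $u'(x,\cdot)$ at each fixed $x>0$.

### Step 1. The coefficient of the growing solution

For $\delta\le\phi\le\theta-\delta$ and $x_-\le x\le x_0$, define
$$F(x,\lambda)=\frac{u'-ipu}{a},\qquad a=s'-ips .$$
Lemma 5 applies and gives $|a|\gtrsim e^{\operatorname{Im}S(x)}$. For fixed $x$, the function $F$ is holomorphic in $\lambda$.

Using $\operatorname{Wr}(s,u)=-\int_0^xsf$, a direct calculation gives
$$u-Fs=\frac1a\int_0^xsf,\qquad\partial_xF=\frac{(bx^{-2}-ip')(u-Fs)-f}{a}.$$
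Put $F_*(\lambda)=F(x_0(\lambda),\lambda)$. Since $\operatorname{Im}S$ increases on $[0,x_0]$, Proposition 6(1) yields
$$|u-Fs|\lesssim1,\qquad|F(x,\lambda)-F_*(\lambda)|\lesssim e^{-\operatorname{Im}S(x,\lambda)}.\tag{10}$$

The resolvent formula is
$$Du=s\int_x^\infty Y_0f+Y_0\int_0^xsf .$$
With its derivative and Proposition 6, it gives $[u](x_0)\lesssim e^{2H}/|D|$. Hence
$$|F_*|\lesssim e^{H-2K}\qquad\text{if }|\phi-2\beta|\ge\delta.\tag{11}$$
Apply the Phragmén–Lindelöf principle to the finite-order function $F(1,\cdot)$ in a narrow truncated sector around $\phi=2\beta$. By (10) and (11), this gives $|F(x,\lambda)|\le e^{Cr^\rho}$ throughout $\delta\le\phi\le\theta-\delta$ for large $r$.

### Step 2. The indicator

In the interior of $\Sigma$, define
$$W(\lambda)=\max\Big\{-H(\lambda),\ \limsup_{t\to\infty,\ \lambda'\to\lambda}t^{-\rho}\log|F_*(t\lambda')|\Big\}.$$
This function is finite, upper semicontinuous and homogeneous of degree $\rho$. Write $W=\kappa r^\rho w(\sigma)$.

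*Claim: $w$ is continuous, and $w''+w\ge0$ as a distribution on $\{w>-h\}$.*

Suppose $W(\lambda_0)>-H(\lambda_0)$. Choose $g=\operatorname{Re}(A\lambda^\rho)$, $A\in\mathbb C$, with $-H<g<W$ at $\lambda_0$. Then choose $x<x_0(\lambda_0)$ so close to $x_0(\lambda_0)$ that $-\operatorname{Im}S(x,\lambda)<g(\lambda)$ near $\lambda_0$.

Since $S(t^{1/\alpha}x,t\lambda)=t^\rho S(x,\lambda)$, estimate (10) gives, near $\lambda_0$,
$$\max(W,g)(\lambda)=\limsup_{t\to\infty,\ \lambda'\to\lambda}\max\big\{t^{-\rho}\log|F(t^{1/\alpha}x,t\lambda')|,\ g(\lambda')\big\}.$$
The functions on the right are subharmonic and locally uniformly bounded above. So $\max(W,g)$ is subharmonic.

The angular part of a homogeneous subharmonic function is trigonometrically convex, hence continuous. Therefore $W>g$ near $\lambda_0$, and the claim holds there. At a point where $w=-h$, continuity follows from upper semicontinuity and $w\ge-h$. This proves the claim.

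By (11) and continuity,
$$-h\le w\le h-2k.\tag{12}$$
The two bounds agree at $\sigma_0$ and at $\sigma_1$. So $w$ extends continuously to both endpoints, with $w=-h$ there.

### Step 3. The indicator is negative

Suppose that $w$ is not negative on all of $(\sigma_0,\sigma_1)$. Since $w(\sigma_1)<0$, it has a largest zero $\sigma_*\in(\sigma_0,\sigma_1)$. Let $(\sigma_-,\sigma_+)$ be the component of $\{w>-h\}$ containing $\sigma_*$.

Let $\ell=-M\sin(\sigma-\sigma_*)$ have the same right derivative as $w$ at $\sigma_*$. From $w''+w\ge0$ we get
$$w\ge\ell\quad\text{on }[\sigma_-,\sigma_+]\cap[\sigma_*-\pi,\sigma_*+\pi].$$
Since $w<0$ to the right of $\sigma_*$, this forces $M>0$ and $\sigma_+<\sigma_*+\pi$. Since $w(\sigma_-)\le0$, it also forces $\sigma_-\le\sigma_*-\pi$.

Now (12) and $w(\sigma_+)=-h(\sigma_+)$ give condition (iii) of Proposition 8, with $\vartheta=\pi-\sigma_*$. This contradicts injectivity. Hence $w<0$ on $(\sigma_0,\sigma_1)$.

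### Step 4. Conclusion

On each ray in the interior of $\Sigma$, we now have $F_*=O(e^{-\varepsilon r^\rho})$ for some $\varepsilon>0$. Fix $x>0$. Since $\operatorname{Im}S(x,\lambda)=O(r^{1/2})$ and $\rho>1/2$, estimate (10) gives on that ray
$$|u(x,\lambda)|\lesssim1+|F_*|e^{\operatorname{Im}S(x,\lambda)}\lesssim1.$$

On rays outside $\Sigma$ we have $\|u\|=O(1/r)$. Then $u''$ is bounded in $L^2_{\rm loc}(0,\infty)$, so $u(x,\lambda)\to0$ by interpolation.

Thus the finite-order entire function $u(x,\cdot)$ is polynomially bounded on each ray, with at most two exceptions. By the Phragmén–Lindelöf principle it is a polynomial. It tends to zero on a ray, so it vanishes. Hence $u=0$ and $f=0$.

## 5. Incompleteness

Assume that $\cos(\pi I)$ is not injective on $\Gamma_\theta$. Take $\ell=M\sin(\sigma+\vartheta)$ and $\sigma_\pm$ from Proposition 8(iv). Since $\sigma_->\sigma_0$, the upper bounds of Proposition 6 hold uniformly for $\sigma_-\le\sigma\le\sigma_+$.

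For a large integer $N$, put
$$E(\lambda)=\mu^{-N}\exp(-i\kappa Me^{i\vartheta}\mu^\rho),\qquad\text{so that}\quad|E|=r^{-N}e^{\kappa r^\rho\ell(\sigma)}.$$
Let $\Lambda$ be the boundary of $\{r>r_0,\ \sigma_-<\sigma<\sigma_+\}$, with $r_0$ large. For $\chi$ bounded and holomorphic on $|\lambda|\ge r_0$, define
$$f_\chi(x)=\int_\Lambda\chi(\lambda)E(\lambda)s(x,\lambda)\,d\lambda .$$
We have $\ell(\sigma_\pm)<0$, and $s$ has order at most $1/2<\rho$ in $\lambda$. So the integral converges and is unchanged when $r_0$ increases. Put $f=f_1$.

**The function $f$ is not zero.** As $x\to0$, $x^{-\nu-1/2}f(x)\to\int_\Lambda E$. The substitution $t=-i\kappa Me^{i\vartheta}\mu^\rho$ turns $\Lambda$ into a Hankel contour. So this limit is a nonzero multiple of $1/\Gamma(1+(N-1)/\rho)$, which is nonzero.

**Decay.** We claim that, for $N$ large independently of $\chi$,
$$[f_\chi](x)=O(1/x)\qquad(x\to\infty).\tag{13}$$
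Cut $\Lambda$ at the two points $\lambda_\pm$ where $\operatorname{Im}\lambda=x^\alpha\sin\theta$. Both have modulus comparable to $x^\alpha$. In the estimates below, the exponents $C$ do not depend on $N$ or $\chi$.

On the two unbounded pieces, $x\le x_0(\lambda)$ and $\ell\le-h$. Proposition 6(1) gives $|E|[s]=O(r^{C-N})$. These pieces contribute $O(x^{C-\alpha N})$.

On the bounded piece, $x\ge x_0(\lambda)$. There we write
$$2is=\operatorname{Wr}(s,Y_1)\,Y_0+D\,Y_1 .$$

For the first term, Proposition 6(2) and (3) bound the integrand and its $x$-derivative by a constant times
$$x^Cr^{C-N}\exp\big(\kappa r^\rho\ell+\operatorname{Im}S(x,\lambda)\big).$$
Fix a small $\varepsilon>0$. Where $r\ge\varepsilon x^\alpha$, we are on the two rays, and the exponent is at most $\kappa r^\rho(\ell+h)\le0$. Where $r\le\varepsilon x^\alpha$, formula (2) gives $\operatorname{Im}S\le-\varepsilon'x^{1+\alpha/2}$, while $r^\rho\ell$ is bounded above on $\Lambda$. So this term contributes $O(x^{C-\alpha N})$.

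For the second term, deform the bounded piece to the horizontal segment $[\lambda_-,\lambda_+]$. On this segment $x=x_0(\lambda)$. Proposition 6(3) and (4) give
$$|ED|\,[Y_1](x)\le Cr^{C-N}e^{\kappa r^\rho(\ell+2k-h)}\le Cr^{C-N}.$$
This term also contributes $O(x^{C-\alpha N})$. So (13) holds, and $f\in L^2$.

**Orthogonality.** Given an eigenvalue $\lambda_j$, take $r_0>2|\lambda_j|$ and $\chi=(\lambda-\lambda_j)^{-1}$. Green's formula gives
$$\int_0^xs(\cdot,\lambda)\psi_j=\chi(\lambda)\operatorname{Wr}(s,\psi_j)(x).$$
Integrating against $E$ and using (13),
$$\int_0^xf\psi_j=\operatorname{Wr}(f_\chi,\psi_j)(x)\longrightarrow0\qquad(x\to\infty).$$
So $\bar f\neq0$ is orthogonal to every eigenfunction.

Finally, the space $\{f:\int f\psi_j=0\text{ for all }j\}$ is invariant under $L^{-1}$. By (4) it contains no eigenfunction. Being nonzero, it must be infinite-dimensional. This completes the proof of Theorem 1. ∎

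## 6. The critical angle

We prove Theorem 2. Let $\mathcal B$ be the set of $\theta\in(0,\pi)$ for which (I) or (II) holds, and write $R_\theta$ for $R$.

The function $R_\theta(\vartheta)$ is jointly continuous, and in (I) one may restrict to $0\le\vartheta\le\theta/\alpha-\pi$. Hence $\mathcal B$ is closed in $(0,\pi)$.

**The set $\mathcal B$ does not meet $(0,\pi/2]$.** For $\theta\le\pi/2$, (8) gives $h'>0$. By (9), $R$ is strictly decreasing on $[0,\theta/\alpha]$. So (I) fails. Also $\mathcal C\subset\{|P|<1\}\cup\{1\}$, so (II) fails.

**The set $\mathcal B$ is closed upwards.** The arcs $\Gamma_\theta$ fill the upper half-plane, so $I$ has no zeros there. Let $G=I^\alpha$, with $G>0$ on $(0,1]$. Let $\Omega_\theta$ be the region between $[0,1]$ and $\Gamma_\theta$.

The map $G$ is injective on $\partial\Omega_\theta$. By the argument principle, it maps $\Omega_\theta$ conformally onto
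$$\{M^\alpha e^{i\alpha\vartheta}:0<\vartheta<\theta/\alpha,\ 0<M<R_\theta(\vartheta)\}.$$
Thus $G$ is univalent in the upper half-plane, and $R_\theta$ is nondecreasing in $\theta$. So (II) persists when $\theta$ increases.

Suppose that (I) holds at $\theta$ but fails at some $\theta'>\theta$. Define a bounded harmonic function $\Theta$ on the image of $G$ by
$$\Theta(G(q))=\arg q-\arg(1-q).$$
It equals $\theta$ on the interior points of the arc $G(\Gamma_\theta)$, and tends to $0$ on $(0,1)$. Consider the domain
$$\mathcal O=\{M^\alpha e^{i\alpha\vartheta}:0<\vartheta<\theta'/\alpha-\pi,\ 0<M<R_{\theta'}(\vartheta+\pi)\}.$$
Since (I) fails at $\theta'$, both $\mathcal O$ and $e^{i\alpha\pi}\mathcal O$ lie in $G(\Omega_{\theta'})$.

The function $\Theta(z)-\Theta(e^{i\alpha\pi}z)$ is bounded and harmonic in $\mathcal O$. Apart from the two corners, its boundary values are negative. Indeed, on the straight side the first term is $0$. On the curved side the second term is $\theta'$ and the first is smaller. So the function is negative in $\mathcal O$.

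However, (I) at $\theta$ gives $\vartheta_0$ with $R_\theta(\vartheta_0)=R_\theta(\vartheta_0+\pi)=M>0$. Here $\vartheta_0\ne0$, because $R_\theta(\pi)\le R_{\theta'}(\pi)<1$. Then $M^\alpha e^{i\alpha\vartheta_0}$ is a zero of that function in $\mathcal O$, a contradiction.

**The set $\mathcal B$ is nonempty.** We have $0\le\arg I<\pi/2$ on $(0,\infty)$ and $\arg I=\pi/\alpha$ on $(-\infty,0)$. Since $\alpha<2$, $|I(q)|\to\infty$ as $q\to\infty$.

The sector $\alpha\pi/2<\arg z<\pi$ therefore avoids the boundary of the image of $G$. It meets that image, so it is contained in it. Choose $P$ and $P+2$ with arguments in $(\pi/2,\min(\pi,\pi/\alpha))$. Both lie in $\mathcal C$ for $\theta$ near $\pi$, so (II) holds.

Together these facts give $\mathcal B=[\theta_*,\pi)$ with $\pi/2<\theta_*<\pi$.

**The limit $\alpha\to0$.** Fix $\theta>\pi/2$. In this paragraph constants do not depend on $\alpha\le1$, and $B\le2$.

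If (I) fails, then $|\zeta|$ attains its maximum at an angle $\vartheta\le\pi$, hence at some $\sigma\ge-\pi$. For such $\sigma$ we have $\theta-\phi=O(\alpha)$. So (7) and $\zeta(\sigma_1)=1$ give $B\max|\zeta|\le C$ for small $\alpha$.

On the other hand, take $\lambda=i$ in (6). On $(0,x_0)$ we have $|p|\le C$ and $\pi/4\le\arg(\lambda/p)\le\pi/2$. Hence
$$B|\zeta|=\alpha\Big|\int_0^{x_0}\frac\lambda p\Big|\ge C^{-1}\alpha(\sin\theta)^{-1/\alpha}\longrightarrow\infty .$$
So (I) holds for small $\alpha$, and $\theta_*(\alpha)\to\pi/2$.

**The case $\alpha=1$.** Here (I) is impossible, since $\theta<\pi$. We have $\zeta=1-\eta$, where
$$\eta=\sqrt{1-q}=|\eta|e^{-i\phi/2},\qquad|\eta|^2=\cos\phi-\cot\theta\sin\phi .$$

At $\theta=\theta_*$, the longest horizontal chord of $\mathcal C$ has length exactly $2$, since a longer one would give (II) for smaller $\theta$. This chord is neither the bottom section $[0,1]$ nor the top section, which is a point. So the tangents at its endpoints are parallel.

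By (7), the endpoints have parameters $\phi_\pm=\omega\pm\pi/3$ for some $\omega\in(0,\pi)$. They satisfy $\eta_--\eta_+=2$. The law of sines gives $|\eta_\mp|=\frac4{\sqrt3}\sin(\phi_\pm/2)$, that is,
$$\cos\phi_\mp-\cot\theta_*\sin\phi_\mp=\tfrac83(1-\cos\phi_\pm).$$
Adding and subtracting these two equations gives
$$3\cot\theta_*\sin\omega=11\cos\omega-16,\qquad3\cot\theta_*\cos\omega=5\sin\omega .$$
Hence $16\cos^2\omega-16\cos\omega-5=0$. So $\cos\omega=-1/4$ and $\cot\theta_*=-\sqrt{125/3}$. This proves Theorem 2. ∎

## 7. The magnetic operator

We prove Theorem 3. The notation of this section is independent of the previous ones. Obtaining eigenvalues from a nonzero trace is a classical idea; see for example [AM]. We compute the trace for self-adjoint parameters and then continue analytically.

Let $\mathcal M=-\partial_x^2-(\partial_y-ix^2/2)^2$. For $\operatorname{Re}a,\operatorname{Re}b>0$, let $T(a,b)=a\mathcal M+by$ on $\{y>0\}$, defined by closing its form on $C_c^\infty$. Let $e_0(\eta)\le e_1(\eta)\le\cdots$ be the eigenvalues of $-\partial_x^2+(\eta-x^2/2)^2$ on $\mathbb R$, with normalized eigenfunctions $\varphi_j(x;\eta)$. Put
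$$N(a)=\frac1{2\pi}\int_{\mathbb R}\sum_je^{-ae_j(\eta)}\,d\eta\qquad(a>0).$$

**Step 1: $a^2N(a)\to\pi/8$ as $a\to0$.** The harmonic approximation at the two wells $x=\pm\sqrt{2\eta}$ [S1] gives, for each $n$,
$$e_{2n}(\eta)\sim e_{2n+1}(\eta)\sim(2n+1)\sqrt{2\eta}\qquad(\eta\to+\infty).$$
Also $e_0(\eta)\ge\eta^2$ for $\eta<0$. Since $e_0$ is positive and continuous, $e_0(\eta)\ge C^{-1}|\eta|^{1/2}$ for all $\eta$.

Substitute $\eta=\xi/a^2$. The Golden–Thompson inequality [S2, Ch. 8] gives
$$\sum_je^{-ae_j/2}\le(2\pi a)^{-1/2}\int e^{-a(\eta-x^2/2)^2/2}\,dx\le Ca^{-1}|\eta|^{-1/2}=C|\xi|^{-1/2}.$$
This has two consequences:
$$e^{-ae_j}\le\frac{C}{|\xi|(j+1)^2},\qquad\sum_je^{-ae_j}\le C|\xi|^{-1/2}e^{-|\xi|^{1/2}/C}.$$
By the first, $\sum_je^{-ae_j}$ tends to $1/\sinh\sqrt{2\xi}$ for $\xi>0$, and to $0$ for $\xi<0$. By the second, dominated convergence applies, and
$$a^2N(a)\to\frac1{2\pi}\int_0^\infty\frac{d\xi}{\sinh\sqrt{2\xi}}=\frac\pi8 .$$

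**Step 2: for real $a,b>0$,**
$$e^{-Ca-b}\,\frac{N(a)}b\le\operatorname{Tr}e^{-T(a,b)}\le\frac{N(a)}b.\tag{14}$$

For the upper bound, compare $T(a,b)$ by min–max with $a\mathcal M+V_n$ on $\mathbb R^2$, where $V_n=b\max(y,0)+n\max(-y,0)$. The Golden–Thompson inequality and the Fourier transform in $y$ bound the trace by
$$\|e^{-V_n/2}e^{-a\mathcal M/2}\|_{\rm HS}^2=N(a)\Big(\frac1b+\frac1n\Big).$$
Let $n\to\infty$.

For the lower bound, fix a real $g\in C_c^\infty(0,1)$ with $\|g\|=1$. For $y_0>0$ consider the unit vectors $\Psi=g(y-y_0)e^{i\eta y}\varphi_j(x;\eta)$. They satisfy
$$\sum_j\iint|\langle u,\Psi\rangle|^2\,\frac{d\eta\,dy_0}{2\pi}\le\|u\|^2,\qquad\langle T\Psi,\Psi\rangle\le a\big(e_j(\eta)+\|g'\|^2\big)+b(y_0+1).$$
The first inequality bounds $\operatorname{Tr}e^{-T}$ below by $\sum_j\iint\langle e^{-T}\Psi,\Psi\rangle\,d\eta\,dy_0/2\pi$. Jensen's inequality and the second inequality then give (14).

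**Step 3: complex parameters.** The operators $T(a,b)$ form a holomorphic family of m-sectorial operators, with real part $T(\operatorname{Re}a,\operatorname{Re}b)$. So $e^{-T}$ is holomorphic in operator norm [K, VII §4 and IX §2].

By Steps 1 and 2, the eigenvalues of the real part grow at least like $j^{1/3}$. Hence $(T+1)^{-1}$ is locally bounded in the Schatten class of exponent $4$. Therefore
$$e^{-T}=(T+1)^{-4}\cdot(T+1)^4e^{-T}$$
is locally bounded in trace norm, and $Z(a,b)=\operatorname{Tr}e^{-T(a,b)}$ is holomorphic.

By Lidskii's theorem [S2, Ch. 3], $Z=\sum e^{-z_j}$, where $z_j$ are the eigenvalues of $T$. Triangularizing $T$ on its root vectors gives an orthonormal system $v_j$ with $\langle Tv_j,v_j\rangle=z_j$. Jensen's inequality then gives
$$|Z(a,b)|\le\sum_je^{-\operatorname{Re}z_j}\le Z(\operatorname{Re}a,\operatorname{Re}b).\tag{15}$$

By (14), (15) and Step 1, the functions $\varepsilon^3Z(\varepsilon a,\varepsilon b)$ are locally uniformly bounded as $\varepsilon\to0$. For positive $a,b$ they converge to $\pi/(8a^2b)$. By Montel's theorem and uniqueness of analytic continuation, they converge to this limit whenever $\operatorname{Re}a,\operatorname{Re}b>0$.

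For $-\pi/2<\arg t<0$ we have $t\mathcal A_\gamma=T(t,i\gamma t)$. This proves the trace asymptotics.

**Step 4: counting.** Let $n(r)$ count the eigenvalues with $|\lambda_j|\le r$, and take $t=\varepsilon e^{-i\pi/4}$. The eigenvalues lie in the first quadrant, so
$$\varepsilon|\lambda_j|/\sqrt2\le\operatorname{Re}(t\lambda_j)\le\varepsilon|\lambda_j| .$$
Thus (15) gives $n(1/\varepsilon)\le C\varepsilon^{-3}$.

The trace asymptotics, and (15) at $t/2$, give for small $\varepsilon$
$$C^{-1}\varepsilon^{-3}\le\sum_je^{-\operatorname{Re}(t\lambda_j)}\le n(A/\varepsilon)+Ce^{-A/3}\varepsilon^{-3}.$$
Choosing $A$ large gives the lower bound on $n$. This proves Theorem 3. ∎
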